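\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\rk}{\mathrm k}\newcommand{\GL}{\mathrm{GL}}\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ex}{\mathrm{ex}}\newcommand{\aut}{\mathrm{aut}}\newcommand{\rd}{\mathrm{rd}}
\newcommand{\oL}{\mathrm L}\newcommand{\oH}{\mathrm H}\newcommand{\oZ}{\mathrm Z}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}\newcommand{\CO}{\mathcal O}\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}\newcommand{\CW}{\mathcal W}
\newcommand{\fc}{\mathfrak c}\newcommand{\g}{\mathfrak g}\newcommand{\fu}{\mathfrak u}
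\newcommand{\fa}{\mathfrak a}\newcommand{\bs}{\backslash}\newcommand{\s}{{}^\sigma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Period relations without cuspidality]{Period relations for $\GL(n)\times\GL(n-1)$ without cuspidality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary number field, we prove the period relations for critical values of Rankin--Selberg L-functions for $\GL(n)\times\GL(n-1)$ with neither representation assumed to be cuspidal or tamely isobaric. The main step is to show that the regularized Rankin--Selberg period is an $\Aut(\C)$-equivariant functional on automorphic cohomology.
\end{abstract}

\maketitle
\tableofcontents

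\section{Introduction}

Modular symbols give a topological meaning to critical values of Rankin--Selberg L-functions for $\GL(n)\times\GL(n-1)$. With them, Li, Liu and Sun \cite{LLS} proved period relations of the kind predicted by Deligne and Blasius, over any number field, for a cuspidal representation of $\GL(n)$ and a tamely isobaric representation of $\GL(n-1)$. Cuspidality is essential to their argument. Without it the cohomology class is not compactly supported, and its integral over the modular symbol diverges. In this article both representations are allowed to be Eisenstein, with cuspidal constituents of arbitrary exponents.

\subsection{Whittaker periods}
Let $\rk$ be a number field with $r_1$ real and $r_2$ complex places, and with adele ring $\A=\A_f\times\rk_\infty$. The letter $\iota$ runs over the embeddings $\rk\to\C$. Let $K_n$ be the identity component of the standard maximal compact subgroup of $\GL_n(\rk_\infty)$, and put
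\[
b_n:=r_1\lfloor n^2/4\rfloor+r_2\,n(n-1)/2 .
\]
For a dominant weight $\mu=\{\mu^\iota\}_\iota$, let $F_\mu$ be the corresponding algebraic representation of $\GL_n(\rk\otimes_\Q\C)$. For a representation $\pi$ of $\GL_n(\rk_\infty)$ put
\[
\oH^q(\pi,\mu):=\oH^q(\mathfrak{gl}_n(\rk_\infty),K_n;F_\mu^\vee\otimes\pi),\qquad
\CH(\pi):=\oH^{b_n}(\pi,\mu)\otimes\sgn^{\frac{(n-1)(n-2)}2}.
\]
These are representations of $\pi_0(\rk_\infty^\times)$, and $\sgn$ is the product of the sign characters at the real places. Induction is normalized and taken from block upper triangular subgroups, unless stated otherwise.

\begin{dfn}\label{def}
Let $\Pi_i$ be a cuspidal representation of $\GL_{n_i}(\A)$ for $1\le i\le r$, with $\sum n_i=n$. Let $\ex(\Pi_i)$ be the real number for which $\Pi_i\otimes|\det|^{-\ex(\Pi_i)}$ is unitary. We say that
$\Pi=\Ind(\Pi_1\otimes\dots\otimes\Pi_r)$ is \emph{of bottom degree}, with coefficient system $F_\mu$, if
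\begin{enumerate}
\item[(i)] $\ex(\Pi_1)\ge\dots\ge\ex(\Pi_r)$;
\item[(ii)] $\Pi_i\not\cong\Pi_l\otimes|\det|$ for all $i,l$;
\item[(iii)] $\oH^{b_n}(\Pi_\infty,\mu)\neq\{0\}$.
\end{enumerate}
\end{dfn}

Condition (i) only fixes an ordering. Condition (iii) is needed for a Whittaker period in degree $b_n$ to make sense. Condition (ii) keeps the Eisenstein series away from their poles. It follows from (iii) unless $\rk$ is totally real, $n$ is even and two of the $\Pi_i$ are Hecke characters.

The definition covers the regular algebraic tamely isobaric representations of \cite{LLS}, for which all $\ex(\Pi_i)$ are equal. It covers every isobaric sum with generic cohomological infinite part, whether or not $\mu$ is pure. It also covers representations with reducible $\Pi_\infty$, such as those generated by holomorphic Hilbert Eisenstein series of weight at least $3$.

Let $\Pi$ be of bottom degree. We shall see that $\Pi_\infty$ has a unique irreducible generic subrepresentation $\Pi^{\rm gen}_\infty$, and that the conjugates $\s\Pi$ ($\sigma\in\Aut(\C)$) are again of bottom degree. For each character $\varepsilon$ occurring in $\CH(\Pi_\infty)$, Section \ref{sec:whit} defines Whittaker periods $\Omega_\varepsilon(\s\Pi)\in\C^\times$, extending the definitions of \cite{RS,LLS}. The period $\Omega_\varepsilon(\Pi)$ is determined up to a factor in the rationality field $\Q(\Pi)$.

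\subsection{Period relations}
Let $n\ge2$. Let $\Pi$ and $\Sigma=\Ind(\Sigma_1\otimes\dots\otimes\Sigma_{r'})$ be representations of bottom degree of $\GL_n(\A)$ and $\GL_{n-1}(\A)$, with coefficient systems $F_\mu$ and $F_\nu$. Let $j\in\Z$ be a \emph{balanced place}, meaning that
\[
\mathrm{Hom}_{\GL_{n-1}(\rk\otimes_\Q\C)}(F_\mu^\vee\otimes F_\nu^\vee,\otimes_\iota{\det}^j)\ne\{0\}.
\]
Let $\chi$ be a Hecke character of finite order. The point $\frac12+j$ is \emph{critical} if it is a pole of neither
\begin{equation}\label{crit}
\prod_{i,l}\oL(s,\Pi_{i,\infty}\times\Sigma_{l,\infty}\times\chi_\infty)\quad\text{nor}\quad
\prod_{i,l}\oL(1-s,\Pi_{i,\infty}^\vee\times\Sigma_{l,\infty}^\vee\times\chi_\infty^{-1}).
\end{equation}
This is automatic when $\Pi_\infty$ and $\Sigma_\infty$ are irreducible. At a critical point there is a unique pair of characters $\varepsilon,\varepsilon'$, occurring in $\CH(\Pi_\infty)$ and $\CH(\Sigma_\infty)$, with $\varepsilon\varepsilon'=\chi_\infty\sgn^j$ (Lemma \ref{lem:crit}). Put
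\begin{gather*}
\oL(s,\Pi\times\Sigma\times\chi):=\oL(s,\Pi_\infty^{\rm gen}\times\Sigma_\infty^{\rm gen}\times\chi_\infty)\prod_{i,l}\oL_f(s,\Pi_i\times\Sigma_l\times\chi),\\
\Omega_{\mu,\nu,j}:=\mathrm i^{\,j\frac{n(n-1)}2[\rk:\Q]+\sum_\iota\sum_{i=1}^{n-1}(n-i)(\mu_i^\iota+\nu_i^\iota)},
\end{gather*}
where $\oL_f$ denotes the finite part and $\mathrm i=\sqrt{-1}$. Write $\chi_\Sigma$ for the central character of $\Sigma$, and $\CG$ for the Gauss sum \eqref{gauss}.

\begin{thm}\label{main}
Suppose that $\frac12+j$ is critical. Then $\oL(s,\Pi\times\Sigma\times\chi)$ is holomorphic there, and the number
\[
\oL^*(\Pi,\Sigma,\chi):=\frac{\oL(\frac12+j,\Pi\times\Sigma\times\chi)}
{\Omega_{\mu,\nu,j}\cdot\CG(\chi_\Sigma)\cdot\CG(\chi)^{\frac{n(n-1)}2}\cdot\Omega_\varepsilon(\Pi)\cdot\Omega_{\varepsilon'}(\Sigma)}
\]
satisfies
\[
\sigma\big(\oL^*(\Pi,\Sigma,\chi)\big)=\oL^*(\s\Pi,\s\Sigma,\s\chi)\qquad\text{for all }\sigma\in\Aut(\C).
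\]
In particular it lies in $\Q(\Pi)\Q(\Sigma)\Q(\chi)$.
\end{thm}

When $\Pi$ is cuspidal and $\Sigma$ is tamely isobaric, this is \cite[Theorem 1.2]{LLS}, up to the normalization of measures described in Section \ref{sec:local}. No regularity of the weights and no non-vanishing of L-values is assumed. We do not treat unbalanced weights, or the residual data excluded by (ii).

\subsection{Regularized modular symbols}
Theorem \ref{main} is deduced from a statement about arbitrary automorphic cohomology classes. Let $G=\GL_n\times\GL_{n-1}$, let $H=\GL_{n-1}$ be embedded by $h\mapsto(\mathrm{diag}(h,1),h)$, and let $N_H$ be the upper triangular unipotent subgroup of $H$. Put $K=K_n\times K_{n-1}$ and $X=G(\rk)\bs G(\A)/K$. The space $H(\rk_\infty)/K_{n-1}$ has dimension $d=b_n+b_{n-1}$. Fix a generator $e$ of the top exterior power of its tangent space at the base point.

Let $F=F_\mu^\vee\otimes F_\nu^\vee$, and let $\phi:F\to\C$ be an $H$-invariant functional. Let $\fc=(\Pi_1,\dots,\Pi_r;\Sigma_1,\dots,\Sigma_{r'})$ be any cuspidal datum of $G$ with the infinitesimal character of $F^\vee$. Let $\CA_\fc$ be the space of automorphic forms with cuspidal support $\fc$. By Franke's theorem, $\oH^d(\g,K;F\otimes\CA_\fc)$ is a direct summand $\oH^d(X,F)_\fc$ of the Betti cohomology. A $d$-cocycle $\omega$ with values in $F\otimes\CA_\fc$ defines an automorphic form $\Phi_\omega=\phi(\omega(e))$. Let $W_\omega$ be its Whittaker coefficient, and for $\mathrm{Re}(s)$ large put
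\[
\oZ(s,\omega):=\int_{N_H(\A)\bs H(\A)}W_\omega(h)\,|\det h|^s\,dh .
\]

\begin{thm}\label{symbol}
Assume that
\begin{equation}\label{disj}
\Pi_i\not\cong\Sigma_l^\vee\otimes|\det|^{\pm\frac12}\qquad\text{for all }i,l.
\end{equation}
Then $\oZ(s,\omega)$ has a meromorphic continuation that is holomorphic at $s=0$. The map $\omega\mapsto\oZ(0,\omega)$ descends to a functional $\CP_{\fc,\phi}$ on $\oH^d(X,F)_\fc$, and
\[
\sigma\circ\CP_{\fc,\phi}=\CP_{\s\fc,\,\sigma\phi\sigma^{-1}}\circ\sigma\qquad\text{for all }\sigma\in\Aut(\C).
\]
\end{thm}

The theorem is false without \eqref{disj}; see Remark \ref{sharp}. Its proof has three parts.
\begin{itemize}
\item The modular symbol is a cycle relative to certain closed pieces of the boundary strata of $X$. These pieces are stable under $H(\rk_S)$, for a finite set $S$ of auxiliary places.
\item By \eqref{disj}, the $\fc$-part of their cohomology has no $H(\rk_S)$-homology. The relative cycle therefore defines a rational functional on $\oH^d(X,F)_\fc$.
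\item This functional deforms along $|\det|^s$. For generic $s$, a Hecke operator reduces its computation to the classical unfolding.
\end{itemize}

Let us place these results among earlier ones.
\begin{itemize}
\item An Eisenstein representation on the smaller group was used by Mahnkopf \cite{Mah}, Grobner and Harris \cite{GH}, and Grobner \cite{Gr}, before \cite{LLS}. Over $\Q$, Chen \cite{Ch} allows constituents with different exponents on the smaller group. A wider class of tamely isobaric representations appears in \cite{JLLS}, which treats $\GL(n)\times\GL(n)$. In each of these works one of the two representations is cuspidal.
\item For $n=2$, modular symbols of Eisenstein classes were studied by Stevens \cite{St} and by Heumann and Vatsal \cite{HV} over $\Q$, and by Berger \cite{Be} over imaginary quadratic fields.
\item Ichino and Yamana \cite{IY} regularized the Rankin--Selberg period analytically and identified it with the Whittaker integral. Conditions like \eqref{disj} occur in \cite{BCZ}. The parabolic subgroups that we use are those of the truncations in \cite{IY,Zy}. The new part of Theorem \ref{symbol} is its cohomological and arithmetic content.
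\item The archimedean input is due to Sun \cite{Sun}, to \cite{LLS}, and, for weights that are not pure, to Jin, Liu and Sun \cite{JLS}.
\end{itemize}

Section \ref{sec:coh} describes the infinite part of a representation of bottom degree. Section \ref{sec:local} recalls the local period relations, and Section \ref{sec:whit} defines the Whittaker periods. Section \ref{sec:ct} studies constant terms along the modular symbol. Theorem \ref{symbol} is proved in Section \ref{sec:reg}, and Theorem \ref{main} in Section \ref{sec:proof}.

\section{Cohomological representations}\label{sec:coh}

\subsection{Standard modules}
The infinitesimal character of $F_\mu$ has the \emph{entries} $a_i^\iota=\mu_i^\iota+\frac{n+1}2-i$. Let $P=MU$ be a standard parabolic subgroup. Let $\tau$ be a representation of $M(\rk_\infty)$ whose generalized infinitesimal character distributes these entries among the blocks of $M$. Let $\ell$ count the pairs of entries $a>a'$, with the same $\iota$, such that $a$ lies in an earlier block than $a'$. Delorme's lemma, that is, Shapiro's lemma combined with Kostant's theorem \cite[III.3]{BW}, gives
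\begin{equation}\label{delorme}
\oH^q(\Ind\,\tau,\mu)\cong\oH^{q-\ell}(\mathfrak m,K_n\cap M;F'\otimes\delta_P^{1/2}\tau),
\end{equation}
naturally in $\tau$. Here $F'$ is the irreducible constituent of $\oH^\ell(\fu,F_\mu^\vee)$ whose infinitesimal character is opposite to that of $\delta_P^{1/2}\tau$.

For the rest of this subsection we work at one archimedean place $v$, with the obvious local notation. The irreducible generic representations $\pi$ with $\oH^*(\pi,\mu)\ne\{0\}$ are as follows \cite[Sections 1.1 and 2]{JLS}. If $v$ is complex, $\pi$ is induced from the characters $\iota^{a_i^\iota}\bar\iota^{\,a_{n+1-i}^{\bar\iota}}$. If $v$ is real, $\pi$ is induced from the relative discrete series $D_{a_i,a_{n+1-i}}$ ($i\le n/2$), together with a character $\eta\cdot x^{\mu_{(n+1)/2}}$, $\eta\in\{1,\sgn\}$, when $n$ is odd. These inductions are irreducible in any order.

The space $\CH(\pi)$ is $1\oplus\sgn$ for $v$ real and $n$ even, and is one-dimensional otherwise. For $v$ real and $n$ odd, $-1$ acts on $F_\mu^\vee\otimes\pi$ by $\eta(-1)(-1)^{(n-1)/2}$, so that $\CH(\pi)=\eta$.

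\begin{lem}\label{lem:std}
Let $\Pi_v=\Ind(\delta_1\otimes\dots\otimes\delta_u)$, where the $\delta_i$ are characters or relative discrete series with non-increasing exponents. Then $\oH^q(\Pi_v,\mu)=\{0\}$ for $q<b_{n,v}$. If $\CH(\Pi_v)\ne\{0\}$, one of the following holds.
\begin{enumerate}
\item[(a)] $\Pi_v$ is irreducible and generic.
\item[(b)] The place $v$ is real, $n=2t+2$, and for some $\eta\in\{1,\sgn\}$,
\begin{gather*}
\Pi_v\cong\Ind(D_{a_1,a_n}\otimes\dots\otimes D_{a_t,a_{t+3}}\otimes I),\\
I=\Ind\big(\eta x^{\mu_{t+1}}|x|^{\frac12}\otimes\eta x^{\mu_{t+2}}|x|^{-\frac12}\big).
\end{gather*}
The generic constituent $\pi$ of $\Pi_v$ is a cohomological subrepresentation, the map $\CH(\pi)\to\CH(\Pi_v)$ is onto, and $\CH(\Pi_v)=\eta\cdot\sgn$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the cohomology is nonzero. Attach a pair $(x_i,y_i)$ to $\delta_i$. For $v$ complex, $\delta_i=\iota^{x_i}\bar\iota^{\,y_i}$. For $v$ real, either $\delta_i=D_{x_i,y_i}$ with $x_i>y_i$, or $\delta_i$ is a character of exponent $x_i=y_i$. Call $\delta_i$ and $\delta_l$ \emph{nested} if $(x_i-x_l)(y_i-y_l)<0$. If $i<l$ and they are not nested, then $x_i>x_l$ and $y_i>y_l$. By \eqref{delorme}, the cohomology starts in degree $\ell+t$, where $t$ is the number of discrete series.

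If $v$ is complex, a pair $i<l$ contributes $1$ to $\ell$ when nested and $2$ otherwise. So $\ell\ge b_{n,v}$, and equality gives (a).

Let $v$ be real, with $m$ characters among the $\delta_i$. Two discrete series contribute $2$ when nested and at least $3$ otherwise. A discrete series and a character contribute $1$ when nested and $2$ otherwise. Two characters contribute $1$. Hence
\[
\ell+t\ \ge\ t^2+tm+\tfrac{m(m-1)}2\ \ge\ t^2+tm+\lfloor m^2/4\rfloor=b_{n,v}.
\]
Equality holds exactly when $m\le2$ and all pairs involving a discrete series are nested. For $m\le1$ this is (a).

For $m=2$ the characters carry the two middle entries. Nested pairs induce irreducibly, so the characters may be moved to the end. Apply \eqref{delorme} to the parabolic subgroup of type $(n-2,2)$. The $\GL_2$-factor of $F'$ is the dual of $F''=F_{(\mu_{t+1}-t,\mu_{t+2}-t)}$. Since $-1\in\mathrm{SO}(2)$ acts trivially on the cohomology, the two characters have the same sign $\eta$. So there is an exact sequence
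\[
0\to D\to I\otimes|\det|^{-t}\to F''\otimes\eta\,\sgn^t\to0
\]
with $D$ a relative discrete series. Its first two terms have no $\oH^0$. The long exact sequence shows that $\oH^1(D)=1\oplus\sgn$ maps onto $\oH^1(I\otimes|\det|^{-t})$ with kernel $\eta\,\sgn^t$. Now (b) follows from \eqref{delorme}, since $\frac{(n-1)(n-2)}2\equiv t\pmod 2$.
\end{proof}

Let $\Pi$ be of bottom degree. Each $\Pi_i\otimes|\det|^{(n-n_i)/2}$ is regular algebraic, so $\Pi_{i,\infty}$ is essentially tempered by the purity lemma \cite[Lemma 4.9]{Clo}. Thus Lemma \ref{lem:std} applies at every $v\mid\infty$, and $\CH(\Pi_\infty^{\rm gen})\to\CH(\Pi_\infty)$ is onto. The proof also justifies the remark on condition (ii) in the Introduction, because $\delta$ and $\delta\otimes|\det|$ are never nested.

\subsection{Critical points}
\begin{lem}\label{lem:crit}
Let $\Pi,\Sigma$ be of bottom degree and let $j$ be balanced. Then $\frac12+j$ is critical if and only if there are characters $\varepsilon,\varepsilon'$ occurring in $\CH(\Pi_\infty),\CH(\Sigma_\infty)$ with $\varepsilon\varepsilon'=\chi_\infty\sgn^j$. In that case the pair is unique, and
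\[
\Pi_i\not\cong(\Sigma_l\otimes\chi|\det|^j)^\vee\otimes|\det|^{\pm\frac12}\qquad\text{for all }i,l.
\]
\end{lem}

\begin{proof}
Let $c_l^\iota$ be the entries of $F_\nu$. By the branching law, $a_i^\iota+c_l^\iota+j$ is positive for $i+l\le n$ and negative for $i+l>n$. By Lemma \ref{lem:std}, each factor $\Gamma_\C$ in \eqref{crit} becomes $\Gamma_\C(\frac12+\max\{u,u'\})$ at $\frac12+j$, with $u,u'$ of opposite signs. It is therefore finite. The same holds for all gamma factors of $\Pi_\infty^{\rm gen}\times\Sigma_\infty^{\rm gen}$.

Factors $\Gamma_\R$ occur only at real places where one representation is in case (b). At the other places the components of $\varepsilon,\varepsilon'$ exist and are unique, because one of $n,n-1$ is even. At a place of type (b), let $\eta,\eta'$ be the signs attached to $\Pi_v,\Sigma_v$, and put $\theta=\eta\eta'\chi_v\sgn^j$. The factors $\Gamma_\R$ are the L-factors at $\frac12$ of $\theta x^{p}|x|^{1/2}$, of $\theta x^{p'}|x|^{-1/2}$, and of their inverses, with integers $p\ge0\ge p'$. They are all finite exactly when $\theta=\sgn$. Since $\CH(\Pi_v)\otimes\CH(\Sigma_v)=\eta\eta'\sgn$, this is the stated condition on signs.

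Finally, an isomorphism as in the last assertion would put $\oL(0,\Pi_{i,\infty}\times\Pi_{i,\infty}^\vee)=\infty$ into one of the products \eqref{crit}.
\end{proof}

\section{Local period relations}\label{sec:local}

Let $\psi$ be the character of $\rk\bs\A$ with $\psi_\infty(x)=e^{2\pi\mathrm i\,\mathrm{Tr}(x)}$. On the upper triangular unipotent subgroup of $\GL_m$ use the character $\psi((-1)^m\sum u_{i,i+1})$. Generic representations are realized in their Whittaker models $\CW(\cdot)$.

Give $\CO_v$ volume $1$ for finite $v$, and give $\rk\bs\A$ volume $1$. This fixes the measures on unipotent groups, and makes them rational at finite places. It is the normalization of \cite{JLLS}. Using self-dual local measures instead would change each Whittaker period by a power of $|\mathrm{disc}(\rk)|^{1/2}$ depending only on the rank. Give $H(\widehat\CO)$ volume $1$. The element $e$ orients $H(\rk_\infty)/K_{n-1}$ and fixes a measure on $H(\rk_\infty)$, with $K_{n-1}$ of volume $1$.

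\subsection{Archimedean period relations}
Realize $F_\mu$ and $F_\mu^\vee$ by algebraic induction, with standard extremal vectors $v_\mu$ and $v_\mu^\vee$. Put $\s\mu=\{\mu^{\sigma^{-1}\iota}\}_\iota$. The formula $f\mapsto\sigma\circ f\circ\sigma^{-1}$ defines a $\sigma$-linear $\GL_n(\rk)$-map $F_\mu^\vee\to F_{\s\mu}^\vee$ that preserves the extremal vectors.

For $j$ balanced, let $\phi_{\mu,\nu,j}:F_\mu^\vee\otimes F_\nu^\vee\to\otimes_\iota\det^j$ be the equivariant functional of \cite[Proposition 3.1]{LLS}. It takes the value $1$ on $z_n^{-1}v_\mu^\vee\otimes z_{n-1}^{-1}v_\nu^\vee$, for certain fixed $z_m\in\GL_m(\Z)$. Hence
\begin{equation}\label{phisigma}
\sigma\,\phi_{\mu,\nu,j}\,\sigma^{-1}=\phi_{\s\mu,\s\nu,j}.
\end{equation}
Let $\pi,\pi'$ be irreducible, generic and cohomological for $\mu,\nu$. Let $\oZ_\infty^\circ$ be their Rankin--Selberg integral twisted by $\chi_\infty$, divided by the L-factor and evaluated at $\frac12+j$. The archimedean modular symbol is
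\[
\wp_{\mu,\nu,j,\chi_\infty}:\CH(\pi)\otimes\CH(\pi')\to\C,\qquad
\alpha\otimes\beta\mapsto(\phi_{\mu,\nu,j}\otimes\oZ_\infty^\circ)\big((\alpha\wedge\beta)(e)\big).
\]
We use the following results of \cite{Sun,LLS,JLS}, in the form given in \cite[Proposition 1.1 and Theorem 1.6]{JLS}.

\begin{thm}\label{arch}
Let $\pi_0$ be the generic cohomological representation of weight $0$ with the central character of $F_\mu^\vee\otimes\pi$.
\begin{enumerate}
\item[(a)] There is a unique homomorphism $\jmath_\mu:\pi_0\to F_\mu^\vee\otimes\pi$ whose composition with $v_\mu\otimes(\text{evaluation at }1)$ is evaluation at $1$. It induces an isomorphism $\CH(\pi_0)\cong\CH(\pi)$.
\item[(b)] The symbol $\wp_{0,0,0,\eta}$ is nonzero on the product of the $\varepsilon$- and $\varepsilon'$-eigenspaces whenever $\varepsilon\varepsilon'=\eta$.
\item[(c)] One has $\wp_{\mu,\nu,j,\chi_\infty}\circ(\jmath_\mu\otimes\jmath_\nu)=\pm\,\Omega_{\mu,\nu,j}^{-1}\cdot\wp_{0,0,0,\chi_\infty\sgn^j}$. The sign is a product over $\iota$ of signs depending only on $(\mu^\iota,\nu^\iota,j)$.
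\end{enumerate}
\end{thm}

Following \cite{LLS}, define generators $\kappa_{m,\varepsilon}$ of the $\varepsilon$-eigenspaces in weight $0$ and rank $m$. Let $\kappa_{1,\varepsilon}$ be the function $\varepsilon$, and require $\wp_{0,0,0,1}(\kappa_{m,\varepsilon}\otimes\kappa_{m-1,\varepsilon})=1$. Put $\kappa_{\mu,\varepsilon}=\jmath_\mu(\kappa_{n,\varepsilon})$.

Multiplying Whittaker functions by a quadratic character $\eta\circ\det$ sends $\kappa_{m,\varepsilon}$ to $\kappa_{m,\varepsilon\eta}$. This follows by induction on $m$, because twisting both factors by $\eta$ preserves $\wp_{0,0,0,1}$. Consequently, if $\varepsilon\varepsilon'=\chi_\infty\sgn^j$, then
\begin{equation}\label{archval}
\wp_{\mu,\nu,j,\chi_\infty}(\kappa_{\mu,\varepsilon}\otimes\kappa_{\nu,\varepsilon'})=\pm\,\Omega_{\mu,\nu,j}^{-1}.
\end{equation}
The right side is unchanged when $(\mu,\nu)$ is replaced by $(\s\mu,\s\nu)$.

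\subsection{Non-archimedean period relations}
Let $\Pi$ satisfy (i), and let $v$ be finite. Each $\Pi_{i,v}$ is induced from essentially square integrable representations with exponents at distance less than $\frac12$ from $\ex(\Pi_i)$. To sort all these factors by decreasing exponent, one only interchanges neighbours whose exponents differ by less than $1$. Such neighbours are unlinked. So $\Pi_v$ is a standard module, possibly reducible. It has a unique Whittaker functional up to scalars, and it embeds in its Whittaker model \cite{JS83}.

The Rankin--Selberg integrals of $\Pi_v\times\Sigma_v\times\chi_v$ span the fractional ideal generated by $\prod_{i,l}\oL(s,\Pi_{i,v}\times\Sigma_{l,v}\times\chi_v)$ \cite[(9.4)]{JPSS}. Let $\oZ_f^\circ(W,W',\chi)$ be the product over the finite places of the integrals divided by these factors, evaluated at $\frac12+j$. It is not identically zero on $\CW(\Pi_f)\times\CW(\Sigma_f)$.

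Let $t_\sigma\in\widehat\Z^\times$ be the value of the cyclotomic character at $\sigma$. Put $\mathbf t_m=\mathrm{diag}(t_\sigma^{1-m},\dots,t_\sigma^{-1},1)$ and $\s W(g)=\sigma(W(\mathbf t_mg))$ for a Whittaker function $W$ on $\GL_m(\A_f)$. For an algebraic Hecke character $\chi$ put
\begin{equation}\label{gauss}
\CG(\chi):=\prod_{v\nmid\infty}\int_{\CO_v^\times}\chi_v(x)^{-1}\psi_v(y_vx)\,d^\times x .
\end{equation}
Here $\CO_v^\times$ has volume $1$, and $y_v$ generates the quotient of the conductor of $\psi_v$ by that of $\chi_v$. The same $y_v$ is used for all conjugates of $\chi$. Then $\sigma(\CG(\chi))=\s\chi(t_\sigma)\CG(\s\chi)$.

\begin{lem}\label{nonarch}
The quantity $\CG(\chi_\Sigma)\CG(\chi)^{\frac{n(n-1)}2}\oZ_f^\circ(W,W',\chi)$ is sent by $\sigma$ to the same quantity formed with $\s W$, $\s W'$ and $\s\chi$.
\end{lem}

\begin{proof}
The argument is that of \cite[Proposition 5.1]{LLS}. At the point $\frac12+j+s$, each local integral is a Laurent series in $q_v^{-s}$. Its coefficients are finite sums with rational volumes. Apply $\sigma$ to them and substitute $h\mapsto t_\sigma^{-1}\mathbf t_{n-1}h$. The result is the integral of $(\s W,\s W',\s\chi)$ divided by the local component of $\s\chi_\Sigma(t_\sigma)\,\s\chi(t_\sigma)^{n(n-1)/2}$. Hence $\sigma$ matches the two fractional ideals, and so it matches their normalized generators. The Gauss sums cancel the remaining factor.
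\end{proof}

\section{Whittaker periods}\label{sec:whit}

\subsection{Eisenstein cohomology}
Put $X_n=\GL_n(\rk)\bs\GL_n(\A)/K_n$. Its cohomology is understood as a direct limit over finite levels. The inclusion of automorphic forms into smooth functions induces an isomorphism on relative Lie algebra cohomology with algebraic coefficients \cite[Theorem 18]{Fr}. Automorphic forms decompose according to cuspidal support, and distinct supports have distinct Hecke eigenvalues outside any finite set of places \cite{JS81}. So the summand $\oH^*(X_n,F_\mu^\vee)_\Pi$ with support $\{\Pi_i\}$ is a generalized Hecke eigenspace.

Suppose that $\Pi$ has the infinitesimal character of $F_\mu$. By \cite[Theorem 3.13]{Clo} we may define cuspidal representations
\[
\s\Pi_i:=\s\big(\Pi_i\otimes|\det|^{\frac{n-n_i}2}\big)\otimes|\det|^{-\frac{n-n_i}2},
\]
and we put $\s\Pi=\Ind(\s\Pi_1\otimes\dots\otimes\s\Pi_r)$. This operation preserves exponents, condition (ii), and condition \eqref{disj}. The representation $\s\Pi$ has the infinitesimal character of $F_{\s\mu}$, and its Hecke eigenvalues are the conjugates of those of $\Pi$. Hence $\sigma$ induces a $\sigma$-linear isomorphism
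\begin{equation}\label{sigcoh}
\sigma:\oH^*(X_n,F_\mu^\vee)_\Pi\to\oH^*(X_n,F_{\s\mu}^\vee)_{\s\Pi},
\end{equation}
commuting with $\GL_n(\A_f)\times\pi_0(\rk_\infty^\times)$. The automorphisms that fix the set $\{\Pi_i\}$ form a group $\Aut(\C/\Q(\Pi))$, where $\Q(\Pi)$ is a number field.

\begin{prp}\label{eis}
Let $\Pi$ satisfy \emph{(i)} and \emph{(ii)} and have the infinitesimal character of $F_\mu$. Eisenstein series embed $\Pi$ in the space of automorphic forms. The graded spaces $\Pi_f\otimes\oH^*(\Pi_\infty,\mu)$ and $\oH^*(X_n,F_\mu^\vee)_\Pi$ start in the same degree, and in that degree the embedding induces an isomorphism between them.
\end{prp}

\begin{proof}
Put $\tau=\Pi_1\otimes\dots\otimes\Pi_r$, and let $\fa=\R^r$ be the Lie algebra of the split centre of the Levi subgroup. The cuspidal constant terms of the Eisenstein series $E(f,\lambda)$ are sums of terms $M(w,\lambda)f$. Each $M(w,\lambda)$ is a product of rank one operators attached to pairs $i<l$. These are holomorphic at $\lambda=0$, because $\ex(\Pi_i)\ge\ex(\Pi_l)$ and $\Pi_i\not\cong\Pi_l\otimes|\det|$ \cite{MW89}. So $E(f,\lambda)$ is holomorphic at $0$ \cite[IV.1]{MW95}.

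Its derivatives define a map from $\Ind(\tau\otimes\C[\fa])$ to the automorphic forms with support $\{\Pi_i\}$. This map is onto by \cite[Theorem 1.4]{FS}. The $\Pi_i$ are pairwise non-isomorphic, since the infinitesimal character is regular. So the term $w=1$ can be recovered from the constant term, and the map is injective.

For $N=\C$ or $\C[\fa]$, formula \eqref{delorme} writes the cohomology of $\Ind(\tau\otimes N)$ as $C^*\otimes\oH^*(\fa,N)$, naturally in $N$, with $C^*$ independent of $N$. Since $\oH^*(\fa,\C)=\wedge^*\fa^*$ and $\oH^*(\fa,\C[\fa])=\C$, the proposition follows.
\end{proof}

Apply this to both sides of \eqref{sigcoh}. If $\Pi$ is of bottom degree, then so is $\s\Pi$, and the same characters occur in $\CH(\Pi_\infty)$ and $\CH(\s\Pi_\infty)$.

\subsection{Definition of the periods}
Let $\Pi$ be of bottom degree and let $\varepsilon$ occur in $\CH(\Pi_\infty)$. The Whittaker coefficient of an Eisenstein series in $\Pi$ is a product of finitely many Jacquet integrals, divided by a product of partial L-values $\oL^S(1,\Pi_i\times\Pi_l^\vee)$ with $i<l$ \cite[Chapter 7]{Sh}. These values are finite, so the global Whittaker functional is nonzero on $\Pi$.

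For $W\in\CW(\Pi_f)$, let $\theta_\Pi(W)$ be the class of the Eisenstein cocycle with Whittaker coefficient $W\otimes\kappa_{\mu,\varepsilon}$, where $\kappa_{\mu,\varepsilon}\in\CH(\Pi_\infty^{\rm gen})$. By Lemma \ref{lem:std} and Proposition \ref{eis}, $\theta_\Pi$ is an isomorphism from $\CW(\Pi_f)$ onto one $\pi_0(\rk_\infty^\times)$-eigenspace of $\oH^{b_n}(X_n,F_\mu^\vee)_\Pi$.

\begin{prp}\label{periods}
There are numbers $\Omega_\varepsilon(\s\Pi)\in\C^\times$, depending only on the set $\{\s\Pi_i\}$, such that for all $\sigma$ and all $W\in\CW(\Pi_f)$ one has $\s W\in\CW(\s\Pi_f)$ and
\[
\sigma\big(\Omega_\varepsilon(\Pi)^{-1}\theta_\Pi(W)\big)=\Omega_\varepsilon(\s\Pi)^{-1}\theta_{\s\Pi}(\s W).
\]
The family is unique up to multiplication by $\{\sigma(c)\}_\sigma$ with $c\in\Q(\Pi)^\times$.
\end{prp}

\begin{proof}
The map $\theta_{\s\Pi}^{-1}\circ\sigma\circ\theta_\Pi$ is a $\sigma$-linear $\GL_n(\A_f)$-isomorphism $\CW(\Pi_f)\to\CW(\s\Pi_f)$. By uniqueness of the Whittaker functional, it is a scalar multiple of $W\mapsto\s W$.

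Let $W_v^\circ$ be the spherical vector if $\Pi_v$ is unramified, and otherwise the new vector of its irreducible generic subrepresentation. Normalize it to be $1$ at $\mathrm{diag}(d_v^{1-n},\dots,d_v^{-1},1)$, where $d_v$ generates the different. The vector $W^\circ_\Pi=\otimes_vW_v^\circ$ is fixed by right translation by $\mathbf t_n$, and so $\s W_\Pi^\circ=W_{\s\Pi}^\circ$.

Thus the line through $\theta_\Pi(W^\circ_\Pi)$ is stable under $\Aut(\C/\Q(\Pi))$. The Betti cohomology is defined over $\Q(\Pi)$, so this line contains a nonzero fixed vector, unique up to $\Q(\Pi)^\times$. Write it as $\Omega_\varepsilon(\Pi)^{-1}\theta_\Pi(W^\circ_\Pi)$, and write its image under $\sigma$ as $\Omega_\varepsilon(\s\Pi)^{-1}\theta_{\s\Pi}(W^\circ_{\s\Pi})$. The required identity then holds for $W_\Pi^\circ$, and hence for all $W$.
\end{proof}

\section{Constant terms along the modular symbol}\label{sec:ct}

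We return to the notation of Theorem \ref{symbol}. Put $Y=H(\rk)\bs H(\A)/K_{n-1}$. Forms on $Y$ are required to be invariant under some open compact subgroup $K_f$ of $H(\A_f)$. We put $\int_Y=\mathrm{vol}(K_f)\int_{Y/K_f}$ for $K_f$ neat. If $\omega$ is a $d$-cochain, $\phi(\omega)$ pulls back to the top form on $Y$ with density $\Phi_\omega(h)\,dh$.

\subsection{The ends of $Y$}
Consider the subsets $E\subset\{1,\dots,n\}$ of the form
\[
\{1,\dots,m\}\quad(1\le m\le n-1)\qquad\text{or}\qquad\{1,\dots,m\}\cup\{n\}\quad(0\le m\le n-2).
\]
Let $Q_E\subset G$ be the product of the stabilizers of the coordinate subspaces of $\rk^n$ and $\rk^{n-1}$ indexed by $E$ and $E\setminus\{n\}$. Its unipotent radical $U_E$ is abelian.

The letter $J$ always denotes a chain of such subsets under inclusion, possibly empty. Put $Q_J=\bigcap_{E\in J}Q_E=M_JU_J$, with $Q_\emptyset=G$. Then $Q'_J=Q_J\cap H=M'_JU'_J$ is a standard parabolic subgroup of $H$. The chain $J$ cuts $\{1,\dots,n\}$ into blocks. A block $B$ not containing $n$ gives a factor $\GL_B\times\GL_B$ of $M_J$, and its diagonal is a factor of $M'_J$. On this diagonal,
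\begin{equation}\label{half}
\delta_{Q_J}^{1/2}\,\delta_{Q'_J}^{-1}=|\det|^{\pm\frac12},
\end{equation}
with the plus sign if $B$ precedes the block containing $n$.

For $h\in H(\A)$, let $x^0(h)\in\R^{n-1}$ consist of the logarithms of the absolute values of the diagonal entries in its Iwasawa decomposition. Let $\mathfrak S$ be the set where $x_i^0-x_{i+1}^0>-c$ for all $i$, with $c$ large. By reduction theory \cite[Section 2.1]{Fr}, $H(\A)=H(\rk)\mathfrak S$. Moreover, if $h,\gamma h\in\mathfrak S$ with $\gamma\in H(\rk)$, then $x^0(\gamma h)-x^0(h)$ is bounded, and $\gamma$ lies in the $i$-th standard maximal parabolic subgroup once $x_i^0(h)-x_{i+1}^0(h)$ is large.

Choose representatives in $\mathfrak S$ measurably and smooth by convolution. This gives a function $x:Y/H(\widehat\CO)\to\R^{n-1}$ with bounded derivatives such that $x=x^0+O(1)$ on $\mathfrak S$. It is proper, and right translation by a fixed element changes it by $O(1)$. Set $x_n=0$, let $\|x\|=\max|x_i|$, and put
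\begin{gather*}
t_E(x)=\min_{i\in E,\ l\notin E}(x_i-x_l),\\
Y_E(R)=\{t_E(x)>\tfrac1{2n}\|x\|+R\},\qquad Y_J(R)=\bigcap_{E\in J}Y_E(R).
\end{gather*}
For $R>0$, the sets $Y_E(R)$ can meet only if their indices form a chain. For $R$ large, taking representatives in $\mathfrak S$ gives a canonical section
\begin{equation}\label{section}
Y_J(R)\to Q'_J(\rk)\bs H(\A)/K_{n-1}.
\end{equation}
As $R\to\infty$, these sections are compatible with right translations and with enlarging $J$.

Sort $x_1,\dots,x_{n-1},0$ and take the largest gap. This shows that $\max_Et_E(x)\ge\frac1{n-1}\|x\|-O(1)$. So there are functions $\rho_E$ on $Y$ with bounded derivatives, supported in $\{t_E(x)>\frac1n\|x\|\}$, whose sum is $1$ for $\|x\|$ large.

Call a form \emph{rapidly decreasing} if its coefficients and all their derivatives are $O(e^{-N\|x\|})$ for every $N$. Define complexes
\[
\CB_\emptyset=\bar\CB_\emptyset=\Omega^*(Y),\qquad
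\CB_J=\varinjlim_R\Omega^*(Y_J(R))\quad(J\ne\emptyset).
\]
For $J\neq\emptyset$, let $\bar\CB_J$ be the quotient of $\CB_J$ by the rapidly decreasing forms. Let $\CB$ and $\bar\CB$ be the total \v Cech complexes, with the $J$-term shifted by $|J|$. The usual Mayer--Vietoris homotopy $\eta\mapsto(\sum_E\rho_E\,\eta_{E\cup J})_J$ is defined after increasing $R$, and it preserves rapid decay. Hence the inclusions
\begin{equation}\label{MV}
\Omega_c^*(Y)\to\CB,\qquad\Omega_\rd^*(Y)\to\bar\CB
\end{equation}
of compactly supported and of rapidly decreasing forms are quasi-isomorphisms. This remains true in each form degree separately. By Stokes' theorem, $\int_Y$ defines compatible $H(\A_f)$-invariant functionals on $\oH^d(\CB)$ and $\oH^d(\bar\CB)$.

\subsection{Constant terms}
View an $F$-valued form on $Q_J(\rk)\bs G(\A)/K$ of finite level as a function $f$ on $G(\A)$ with values in $\wedge^*(\g/\mathfrak k)^*\otimes F$. Say that it has \emph{moderate growth} if there is $N$ such that $|Df(g_\infty g_f)|\ll_{D,g_f}\|g_\infty\|^N$ for all $D\in\mathcal U(\g)$ and all $g_f$. Let $c_J$ be the constant term along $U_J$. It is an idempotent endomorphism of the de Rham complex, and $c_J=\prod_{E\in J}c_E$.

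\begin{lem}\label{ct}
\begin{enumerate}
\item[(a)] If $f$ has moderate growth, then the pull-back of $f-c_Jf$ by \eqref{section} is rapidly decreasing.
\item[(b)] At each finite level, $c_J$ is homotopic to the identity. The homotopy preserves moderate growth, and it preserves supports that are stable under $U_J(\A)$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat a single $c_E$ with $E\in J$. Put $U=U_E$ and $\fu=\mathrm{Lie}\,U(\rk_\infty)$. Expand $f=\sum_\xi f_\xi$ over the characters $\xi$ of $U(\rk)\bs U(\A)$, so that $f_1=c_Ef$. Let $\mathrm i\xi'$ be the differential of $\xi$. For $g_f$ in a compact set, only those $\xi'$ in a lattice of $\fu^*$ occur. If $f$ has moderate growth, integration by parts gives, for $\xi\ne1$ and all $m$,
\begin{equation}\label{parts}
|Df_\xi(g)|\ll_{D,m}\|\xi'\|^{-m}\,\big\|\Ad(g_\infty^{-1})|_\fu\big\|^m\,\|g_\infty\|^N .
\end{equation}
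A point of $Y_E(R)$ has a representative $h\in\mathfrak S$ with $h_f$ in a fixed compact set and
\[
\log\|h_\infty\|\ll1+\|x\|,\qquad\|\Ad(h_\infty^{-1})|_\fu\|\ll e^{-t_E(x)/[\rk:\Q]}.
\]
Since $t_E(x)>\frac1{2n}\|x\|$, summing \eqref{parts} proves (a).

For (b), regard forms as $Q_J(\rk)$-equivariant $F$-valued forms on $G(\rk_\infty)/K\times G(\A_f)$. Each $u\in\fu$ defines a vector field on $G(\rk_\infty)/K$. On the $\xi$-component, its Lie derivative is $\mathrm i\xi'(u)+\varrho(u)$, where $\varrho$ is the action on $F$.

A point $y=g_\infty K$ defines the Euclidean norm $\|\Ad(g_\infty^{-1})u\|$ on $\fu$. Since $U$ is abelian, this norm is constant along the orbits of $U(\rk_\infty)$. For $\xi\ne1$, let $u_\xi(y)$ be the shortest vector with $\xi'(u_\xi(y))=1$. Write $u_\xi=\sum p_iu_i$ in a basis of $\fu$, and let $\iota_\xi=\sum p_i\iota_{u_i}$ be the contraction. On the $\xi$-component,
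\[
L_\xi:=d\iota_\xi+\iota_\xi d=\mathrm i+\varrho(u_\xi)+\sum_i dp_i\wedge\iota_{u_i}.
\]
The last two terms are commuting bundle endomorphisms. Both are nilpotent, the second because $\iota_{u_l}dp_i=0$ for all $i,l$. So $L_\xi$ is invertible, and it commutes with $d$. The operator
\[
\mathbf h f=\sum_{\xi\ne1}\iota_\xi L_\xi^{-1}f_\xi
\]
then satisfies $d\mathbf h+\mathbf hd=1-c_E$. The construction is natural, so $\mathbf h$ preserves $Q_J(\rk)$-equivariance.

It remains to check convergence and growth. In the left invariant frame, $\iota_\xi L_\xi^{-1}$ is a polynomial of bounded degree in $w(g_\infty)=\Ad(g_\infty^{-1})u_\xi(g_\infty K)$ and its first derivatives. The vector $w(g_\infty g')$ depends smoothly on $g'$, on the subspace $\Ad(g_\infty^{-1})\fu$, and on the linear form $\xi'\circ\Ad(g_\infty)$ on that subspace. It is homogeneous of degree $-1$ in the linear form. By compactness of Grassmannians and spheres, every derivative of $w$ is $O(\|w\|)$. Also $\|w\|\ll\|g_\infty\|^{C}$ uniformly in $\xi$, since $\xi'$ is a nonzero lattice point. So the series converges, and \eqref{parts} with $m=\dim\fu+1$ shows that $\mathbf h$ preserves moderate growth.
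\end{proof}

\section{Regularized modular symbols}\label{sec:reg}

\subsection{Auxiliary places}
Assume \eqref{disj} and fix $\sigma$. Let $T$ be a finite set of finite places outside which $\fc$ is unramified. Consider nonempty subfamilies $I$ of the $\Pi_i$ and $I'$ of the $\Sigma_l$ with the same total rank. By \eqref{disj} and \cite{JS81}, for each sign the isobaric sums
\begin{equation}\label{separate}
\boxplus_{i\in I}\,\Pi_i\otimes|\det|^{\pm\frac12}\qquad\text{and}\qquad\boxplus_{l\in I'}\,\Sigma_l^\vee
\end{equation}
differ at infinitely many places. Choose a nonempty finite set $S$ of finite places, disjoint from $T$, that contains such a place for each $I$, $I'$ and sign. Choose it to do the same for $\s\fc$.

Let $K^S=K_T\prod_{v\notin S\cup T}G(\CO_v)$, with $K_T$ so small that $K^SK_S$ is neat for every open compact $K_S\subset G(\rk_S)$. Let $\mathbb T$ be the spherical Hecke algebra of $G$ outside $S\cup T$.

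Let $P_\bullet$ be a projective resolution, defined over $\Q$, of the trivial representation in the category of smooth $H(\rk_S)$-modules. For a bounded complex $C$ of such modules put
\[
\HH^q(C):=\oH^q\big((C\otimes P_\bullet)_{H(\rk_S)}\big).
\]
This functor preserves quasi-isomorphisms, has long exact sequences, and is compatible with $\sigma$-linear maps. There is a natural map $\oH^q(C)\to\HH^q(C)$. If $C$ has no cohomology above degree $d$, then $\HH^d(C)=\oH^d(C)_{H(\rk_S)}$. In particular, $\int_Y$ defines functionals on $\HH^d(\CB)$ and $\HH^d(\bar\CB)$.

\subsection{The relative complex}
Let $G_J\subset G(\A)$ be the set of $g$ with $g_S\in Q_J(\rk_S)H(\rk_S)$. It is closed, because $Q'_J(\rk_S)\bs H(\rk_S)$ is compact. Put
\[
\CT_J:=\varinjlim_{K_S}\Omega^*\big(Q_J(\rk)\bs G_JK_S/KK^SK_S,\,F\big).
\]
The manifold here is a union of components of $Q_J(\rk)\bs G(\A)/KK^SK_S$. Pull-back gives maps $\CT_J\to\CT_{J'}$ for $J\subset J'$. Let $\CT$ be the total \v Cech complex. It carries commuting actions of $H(\rk_S)$ and $\mathbb T$. It maps onto $\CT_\emptyset$, whose cohomology is $\oH^*(X,F)^{K^S}$. Pulling back by \eqref{section} and applying $\phi$ gives an $H(\rk_S)$-map $\CT\to\CB$.

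Let $\CT_J^\aut\subset\CT_J$ consist of the restrictions to $G_J$ of cochains with values in automorphic forms on $M_J(\rk)U_J(\A)\bs G(\A)$. Let $\CT^\aut$ be their total complex, with the constant terms $c_{J'}$ as \v Cech maps. By Lemma \ref{ct}(a), restriction to $Y$ gives a map of complexes $\CT^\aut\to\bar\CB$.

\begin{lem}\label{zigzag}
There are quasi-isomorphisms $\CT\leftarrow\CT^\natural\to\CT^\aut$, commuting with $H(\rk_S)$ and $\mathbb T$ and with the projections to $\CT_\emptyset$, such that the two resulting maps $\CT^\natural\to\bar\CB$ are equal.
\end{lem}

\begin{proof}
Let $\CT^{\rm ct}$ be the total complex of the $c_J\CT_J$, with constant terms as \v Cech maps. The $c_J$ define a map of complexes $c:\CT\to\CT^{\rm ct}$, which is a quasi-isomorphism by Lemma \ref{ct}(b).

The inclusion $\CT^\aut\to\CT^{\rm ct}$ is also a quasi-isomorphism. Indeed, the smooth functions and the automorphic forms on $M_J(\rk)U_J(\A)\bs G(\A)$ are induced from the corresponding spaces for $M_J$. By Shapiro's lemma and the Hochschild--Serre spectral sequence, the claim reduces to Franke's theorem for $M_J$ with coefficients $\oH^*(\fu_J,F)$. At each level, restriction to $G_JK_S$ is the projection to a direct summand of both complexes.

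Let $\CT^\natural$ consist of the elements of moderate growth in $c^{-1}(\CT^\aut)$. The map $c:\CT^\natural\to\CT^\aut$ is onto, and its kernel is acyclic by Lemma \ref{ct}(b). So it is a quasi-isomorphism, and therefore so is the inclusion $\CT^\natural\to\CT$. The two maps to $\bar\CB$ agree by Lemma \ref{ct}(a).
\end{proof}

The complex $\CT^\aut$ is the direct sum of its parts with fixed cuspidal support. Hence $\HH^*(\CT)$ is a direct sum of generalized eigenspaces for $\mathbb T$, and the one attached to $\fc$ is $\HH^*(\CT)_\fc=\HH^*(\CT_\fc^\aut)$.

Let $\Lambda$ be the ring of germs of holomorphic functions of $s$ at $0$, with $h\in H(\rk_S)$ acting by $|\det h|^s$. Evaluation at $0$ is an equivariant map $\Lambda\to\C$.

\begin{lem}\label{acyclic}
Let $J\ne\emptyset$. Let $A$ be a term of the complex $\CT^\aut_{J,\fc}$, or the space of cocycles in such a term. Then $A$ and $A\otimes\Lambda$ have zero $H(\rk_S)$-homology in all degrees.
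\end{lem}

\begin{proof}
We treat $A\otimes\Lambda$; for $A$, put $s=0$. Before restriction to $G_J$, the cochain complex is induced from a complex of $M_J(\rk_S)$-modules. Restriction to $G_J$ restricts sections to the closed orbit $Q'_J(\rk_S)\bs H(\rk_S)$. So $A$ is the unnormalized induction of $\tau\otimes\delta_{Q_J}^{1/2}$ from $Q'_J(\rk_S)$, where $\tau$ is a smooth $M_J(\rk_S)$-module. By Shapiro's lemma, the homology in question is
\[
\oH_*\big(M'_J(\rk_S),\ \tau\otimes\delta_{Q_J}^{1/2}\delta_{Q'_J}^{-1}\otimes\Lambda\big).
\]

Choose a block $B$ of $J$ not containing $n$. The module $\tau$ is a finite direct sum, indexed by the ways of distributing the $\Pi_i$ and the $\Sigma_l$ among the blocks. Take one summand, and let $I,I'$ be the subfamilies that it assigns to $B$. Choose $v\in S$ at which the representations \eqref{separate} differ, with the sign given by \eqref{half}. Let $\alpha$ and $\beta$ be the Satake parameters at $v$ of $\boxplus_I\Pi_i$ and $\boxplus_{I'}\Sigma_l$. It suffices to show that the diagonal $\GL_B(\rk_v)$ has zero homology on this summand twisted by $|\det|^{s\pm1/2}$. We put the twist on the first factor of $\GL_B\times\GL_B$.

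Let $z$ lie in the Bernstein centre of $\GL_B(\rk_v)$, and let $z^\vee$ be its image under $g\mapsto g^{-1}$. The endomorphism $z\otimes1-1\otimes z^\vee$ is zero on the diagonal coinvariants of every smooth module for $\GL_B(\rk_v)\times\GL_B(\rk_v)$. Applying this to a projective resolution shows that it is zero on diagonal homology.

Take for $z$ the $m$-th elementary symmetric function $e_m$ on the unramified Bernstein component. On our module, $z\otimes1-1\otimes z^\vee$ is the sum of a locally nilpotent $\Lambda$-linear operator and the scalar
\[
q_v^{-m(s\pm\frac12)}e_m(\alpha)-e_m(\beta^{-1}).
\]
By the choice of $v$, this scalar is a unit of $\Lambda$ for some $m$. The endomorphism is then invertible, so the homology vanishes.
\end{proof}

By Lemmas \ref{zigzag} and \ref{acyclic}, the projection $\HH^d(\CT)_\fc\to\HH^d(\CT_\emptyset)_\fc$ is an isomorphism. Define the \emph{regularized modular symbol} $\CP^S_{\fc,\phi}$ as the composition
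\[
\oH^d(X,F)_\fc^{K^S}\to\HH^d(\CT_\emptyset)_\fc\xleftarrow{\ \sim\ }\HH^d(\CT)_\fc\to\HH^d(\CB)\xrightarrow{\int_Y}\C .
\]

\begin{prp}\label{rational}
One has $\sigma\circ\CP^S_{\fc,\phi}=\CP^S_{\s\fc,\sigma\phi\sigma^{-1}}\circ\sigma$.
\end{prp}

\begin{proof}
In the definitions of $\CT$ and $\CB$, replace differential forms by smooth singular cochains. Integration over simplices gives quasi-isomorphisms that commute with pull-backs, with $H(\rk_S)$ and with the action of $\mathbb T$ on $\CT$. On singular cochains, $\sigma$ acts through the coefficients. This action is compatible with all the arrows above, and it carries the generalized eigenspace of $\fc$ to that of $\s\fc$. Finally, $\int_Y$ on $\oH^d(\CB)=\oH_c^d(Y,\C)$ is defined over $\Q$.
\end{proof}

\subsection{Comparison with the Rankin--Selberg integral}
\begin{prp}\label{compare}
Let $\omega$ be a $d$-cocycle with values in $F\otimes\CA_\fc$ that is fixed by $K^S\prod_{v\in S}G(\CO_v)$. Then $\oZ(s,\omega)$ continues meromorphically to $\C$, is holomorphic at $0$, and satisfies $\oZ(0,\omega)=\CP^S_{\fc,\phi}([\omega])$.
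\end{prp}

\begin{proof}
\emph{Step 1: deforming the symbol.} Let $V_J$ be the space of $d$-cocycles in $\CT_{J,\fc}^\aut$. The $V_J$ form a subcomplex $V$ of $\CT_\fc^\aut$, with $V_J$ in degree $d+|J|$. It maps into the subcomplex $\bar\CB^{\rm top}\subset\bar\CB$ built from forms of degree $d$. By \eqref{MV}, $\bar\CB^{\rm top}$ is quasi-isomorphic to $\Omega_\rd^d(Y)$ placed in degree $d$. Lemma \ref{acyclic} therefore gives maps
\[
(V_\emptyset\otimes\Lambda)_{H(\rk_S)}\xleftarrow{\ \sim\ }\HH^d(V\otimes\Lambda)\to(\Omega_\rd^d(Y)\otimes\Lambda)_{H(\rk_S)}\to\Lambda,
\]
the last being $\eta\mapsto\int_Y\eta\,|\det|^s$. We obtain a linear map $\oZ':V_\emptyset\to\Lambda$ with the following properties.
\begin{enumerate}
\item $\oZ'(h\omega_1)=|\det h|^{-s}\oZ'(\omega_1)$ for $h\in H(\rk_S)$.
\item $\oZ'(\omega_1)(0)=\CP^S_{\fc,\phi}([\omega_1])$. This follows from naturality with respect to $\Lambda\to\C$ and from Lemma \ref{zigzag}.
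\item If $c_E\omega_1$ vanishes on $G_E$ for every $E$, then $\Phi_{\omega_1}$ is rapidly decreasing on $Y$ and
\[
\oZ'(\omega_1)=\int_{H(\rk)\bs H(\A)}\Phi_{\omega_1}(h)|\det h|^s\,dh .
\]
Indeed, such an $\omega_1$ is itself a cocycle of $V$.
\end{enumerate}
It remains to prove that $\oZ'(\omega)=\oZ(s,\omega)$.

\emph{Step 2: removing the constant terms.} Fix $v\in S$. Let $V^\circ\subset V_\emptyset$ be the finite-dimensional space generated from $\omega$ by the spherical Hecke algebra of $G(\rk_v)$. Let $p$ be a nonzero polynomial that vanishes to high order at $q_v^{\pm1/2}\alpha$, for every Satake eigenvalue $\alpha$ at $v$ of every $\Pi_i$. Let $z$ be the element of the spherical Hecke algebra of $\GL_{n-1}(\rk_v)$ with Satake transform $p(x_1)\cdots p(x_{n-1})$. Let it act through $\GL_{n-1}\subset\GL_n$ on the \emph{first} factor of $G$ only.

Let $f$ be a coefficient of an element of $V^\circ$, viewed as a function of the first variable. Let $Q\subset\GL_n$ be the first factor of $Q_E$, and let $f_Q$ be the constant term along its unipotent radical. Fix $g\in\GL_n(\A)$ with $g_v\in Q(\rk_v)$. The function $h\mapsto f_Q(gh)$ on $\GL_{n-1}(\rk_v)$ is left invariant under $U'_E(\rk_v)$ and right invariant under $\GL_{n-1}(\CO_v)$. So $z$ acts on it through the partial Satake transform to $M'_E(\rk_v)$.

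Let $B$ be the block of $E$ not containing $n$. The partial transform has the factor $\prod_{i\in B}p(x_i)$ in the Hecke algebra of $\GL_B(\rk_v)$. By \eqref{half}, this algebra acts on our function through finitely many generalized characters, with Satake eigenvalues among the $q_v^{\pm1/2}\alpha$. Their multiplicities are bounded independently of $g$. So if the order of vanishing of $p$ is high enough, then
\[
(zf)_Q(g)=0\qquad\text{whenever }g_v\in Q(\rk_v)\GL_{n-1}(\rk_v),
\]
for all $f$ and all $E$.

In particular, (3) applies to $z\omega_1$ for $\omega_1\in V^\circ$. Moreover, $zf$ restricts to a cuspidal function on the mirabolic subgroup of $\GL_n(\A)$. The Fourier expansion of Piatetski-Shapiro and Shalika uses only this property, so
\[
(zf)(h)=\sum_{\gamma\in N_H(\rk)\bs H(\rk)}W_{zf}(\gamma h)\qquad(h\in H(\A)).
\]
For $\mathrm{Re}(s)$ large, the usual majorization of Whittaker functions allows us to unfold this sum against an automorphic form on $H$ (compare \cite{IY}). Therefore $\oZ(s,z\omega_1)$ is entire, and
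\begin{equation}\label{unfold}
\oZ(s,z\omega_1)=\oZ'(z\omega_1)\qquad(\omega_1\in V^\circ).
\end{equation}

\emph{Step 3: moving $z$ to the second factor.} Let $A(s)$ be the action of the function $h\mapsto z(h^{-1})|\det h|^s$ on $V^\circ$ through the second factor of $G$. It is a matrix over $\C[q_v^{\pm s}]$. Its eigenvalues are $\prod_lp(\beta_l^{-1}q_v^{s})$, where the $\beta_l$ are the Satake eigenvalues at $v$ of $\Sigma_1,\dots,\Sigma_{r'}$. So $\det A(s)$ is not identically zero.

Write $(h,1)=(h,h)(1,h^{-1})$. Property (1) gives $\oZ'(z\omega_1)=\oZ'(A(s)\omega_1)$. The integral $\oZ(s,\cdot)$ also satisfies (1) for $\mathrm{Re}(s)$ large, and hence the same identity. By \eqref{unfold}, $\oZ(s,\cdot)\circ A(s)$ is entire and equals $\oZ'\circ A(s)$. Inverting $A(s)$ shows that $\oZ(s,\omega)$ is meromorphic and equals $\oZ'(\omega)$ near $0$. We conclude by (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{symbol}]
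Let $\omega$ and $\omega'$ be automorphic cocycles with supports $\fc$ and $\s\fc$ such that $[\omega']=\sigma[\omega]$. Choose $T$ and $K_T$ so that both are fixed by $K_T\prod_{v\notin T}G(\CO_v)$, and then choose $S$. Propositions \ref{rational} and \ref{compare} give $\oZ(0,\omega')=\sigma(\oZ(0,\omega))$. The case $\sigma=1$ shows that $\oZ(0,\omega)$ depends only on $[\omega]$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The automorphic character $\chi|\det|^j$ defines a class $[\chi_j]\in\oH^0(X_{n-1},\otimes_\iota\det^{-j})$. It is the locally constant function
\[
g\mapsto\chi(\det g)\,\sgn(\det g_\infty)^j\,|\det g_f|^j,
\]
so $\sigma[\chi_j]=[(\s\chi)_j]$. Note also that $(\s\chi)_\infty=\chi_\infty$.

We apply Theorem \ref{symbol} with
\[
F=F_\mu^\vee\otimes F_\nu^\vee\otimes(\otimes_\iota{\det}^{-j}),\qquad\phi=\phi_{\mu,\nu,j},\qquad\fc=(\Pi_i;\ \Sigma_l\otimes\chi|\det|^j).
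\]
Condition \eqref{disj} holds by Lemma \ref{lem:crit}. Choose $W\in\CW(\Pi_f)$ and $W'\in\CW(\Sigma_f)$ with $\oZ_f^\circ(W,W',\chi)\ne0$. Let $\omega$ be the product of the Eisenstein cocycles that represents
\[
\theta_\Pi(W)\times\big(\theta_\Sigma(W')\cup[\chi_j]\big)\in\oH^d(X,F)_\fc .
\]
For $\mathrm{Re}(s)$ large, $\oZ(s,\omega)$ is an Euler product. It equals $\oL(\frac12+j+s,\Pi\times\Sigma\times\chi)$ times the normalized local integrals. These are entire, and their product at $s=0$ is nonzero by \eqref{archval}. So the L-function is holomorphic at $\frac12+j$, and
\begin{equation}\label{value}
\CP_{\fc,\phi}([\omega])=\pm\,\Omega_{\mu,\nu,j}^{-1}\cdot\oZ_f^\circ(W,W',\chi)\cdot\oL(\tfrac12+j,\Pi\times\Sigma\times\chi).
\end{equation}

Let $\omega'$ be formed in the same way from $\s W$, $\s W'$ and $\s\chi$, with the same $\varepsilon,\varepsilon'$. Formula \eqref{value} holds for it with the same sign and the same $\Omega_{\mu,\nu,j}$. By Proposition \ref{periods},
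\[
\sigma\left(\frac{[\omega]}{\Omega_\varepsilon(\Pi)\Omega_{\varepsilon'}(\Sigma)}\right)=\frac{[\omega']}{\Omega_\varepsilon(\s\Pi)\Omega_{\varepsilon'}(\s\Sigma)} .
\]
Theorem \ref{symbol}, together with \eqref{phisigma} and \eqref{value}, now shows that $\sigma$ sends
\[
\oL^*(\Pi,\Sigma,\chi)\cdot\CG(\chi_\Sigma)\CG(\chi)^{\frac{n(n-1)}2}\oZ_f^\circ(W,W',\chi)
\]
to the same expression formed with the conjugate data. The factor following $\oL^*$ is nonzero, and by Lemma \ref{nonarch} it is itself equivariant. Hence
\[
\sigma(\oL^*(\Pi,\Sigma,\chi))=\oL^*(\s\Pi,\s\Sigma,\s\chi).
\]
Taking $\sigma$ trivial on $\Q(\Pi)\Q(\Sigma)\Q(\chi)$ gives the last assertion. \qed

\begin{rmk}\label{sharp}
Condition \eqref{disj} cannot be dropped from Theorem \ref{symbol}. Let $\rk=\Q$ and $n=2$, and let $\Sigma$ and $\chi$ be trivial. Let $\Pi$ be generated by the level one Eisenstein series of even weight $w\ge4$, whose classical L-function is $\zeta(s)\zeta(s-w+1)$. The classical point $s=1$ corresponds to a balanced place $j$ at which \eqref{disj} fails.

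By Lemma \ref{lem:crit}, the character $\varepsilon=\sgn^j$ does not occur in $\CH(\Pi_\infty)$. So the cocycle $\omega$ built from $\kappa_{\mu,\varepsilon}\in\CH(\Pi_\infty^{\rm gen})$ and the spherical vector is exact. Yet by \eqref{archval}, $\oZ(0,\omega)$ is a nonzero multiple of
\[
\lim_{s\to1}\zeta(s)\zeta(s-w+1)=\zeta'(2-w)\ne0 .
\]
\end{rmk}

\end{document}
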